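\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\DeclareMathOperator{\Tot}{Tot}

\title{Canonical extensions of split ruled surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M := \PP(\sO_E \oplus L)$, where $E$ is an elliptic curve and $\deg L<0$. Denisi and H\"oring proved that no canonical extension $Z_M$ is Stein, by computing its universal cover. We deduce their theorem from two elementary observations: the bundle $Z_M \to M$ has a section away from two disjoint curves, and holomorphic functions extend across one of these curves. The argument applies to base curves of any genus and to all classes in $H^1(M,\Omega_M)$.
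\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main result}

On a projective manifold $M$, every class $\omega \in H^1(M,\Omega_M) \simeq \operatorname{Ext}^1(T_M,\sO_M)$ corresponds to an exact sequence
\begin{equation} \label{eqn:extension}
0 \to \sO_M \to V^\omega \to T_M \to 0,
\end{equation}
and hence to a bundle of affine spaces
$$
\pi \colon Z_M^\omega := \PP(V^\omega) \setminus \PP(T_M) \to M.
$$
When $\omega$ is K\"ahler, this is the \emph{canonical extension} of Greb and Wong \cite{GW20}. Its function theory should detect whether the tangent bundle is nef:

\begin{conjecture}[{\cite{GW20}, \cite[Conj.~1.1]{HP24}}] \label{conjecture-GW}
For a K\"ahler class $\omega$ on a projective manifold $M$, the Stein property of $Z_M^\omega$ is equivalent to the nefness of $T_M$.
\end{conjecture}

In dimension two, the work of H\"oring and Peternell \cite[Theorem 1.13]{HP24} and of M\"uller \cite{Mue25} left open only the unstable ruled surfaces over an elliptic curve. These were recently treated by Denisi and H\"oring \cite[Theorem 1.2]{DH26}, who thereby settled Conjecture \ref{conjecture-GW} for surfaces. The purpose of this note is to give a short proof of their theorem, in the following form:

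\begin{theorem} \label{thm:not-Stein}
Let $M := \PP(\sO_E \oplus L)$, where $E$ is a smooth projective curve and $L$ is a line bundle on $E$ with $\deg L<0$. Then for every $\omega \in H^1(M,\Omega_M)$ the manifold $Z_M^\omega = \PP(V^\omega) \setminus \PP(T_M)$ is not Stein.
\end{theorem}

The theorem of Denisi and H\"oring is the case where $E$ is elliptic and $\omega$ is K\"ahler. For K\"ahler classes in the other genera the statement is contained in \cite[Theorem 1.13]{HP24}. Our proof does not distinguish between these cases and uses no result from either paper.

\subsection{Strategy of proof}

The proof in \cite[Sections 4 and 5]{DH26} reduces to $\deg L=-1$ by an isogeny. A calculation with \v{C}ech cocycles and factors of automorphy then identifies the universal cover of $Z_M^\omega$ with the product of $\C^2$ and an affine quadric, and determines the deck transformations. This yields a holomorphic function on $Z_M^\omega$ having a fibre isomorphic to $\C \times U$, where
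$$
U := M \setminus (C_- \cup C_+)
$$
is the complement of the two sections given by the summands of $\sO_E \oplus L$. Finally one contracts the negative section $C_-$ to see that $U$ is not Stein.

The shape of this fibre suggests looking directly for a section of $\pi$ over $U$. Our main observation is that such a section exists for a formal reason: the classes of $C_-$ and $C_+$ span $H^1(M,\Omega_M)$, so every $\omega$ vanishes on $U$ (Lemma \ref{lemma:vanishing}). We do not need a formula for the section, nor any information about its behaviour at the boundary. Indeed holomorphic functions on $U$ extend across $C_-$ (Lemma \ref{lemma:extension}). If $Z_M^\omega$ were Stein, the section would therefore extend as well and would lift the compact curve $C_-$ to $Z_M^\omega$, which is impossible.

The tools are classical. The description of the first Chern class as an extension class goes back to Atiyah \cite{Ati57}. The extension of functions across a negative curve follows from Grauert's contraction criterion \cite{Gra62}, and negative curves already serve as an obstruction to the Stein property in \cite[Section 3.1]{HP24} and \cite[Example 2.1]{DH26}. In our situation a Laurent expansion replaces the contraction.

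\section{Notation and basic facts}

All manifolds are complex and connected, and sheaves and their cohomology are analytic. We write $\Tot(\mathcal E)$ for the total space of a vector bundle $\mathcal E$. Projectivisations follow Grothendieck's convention: a point of $\PP(\mathcal E)$ over $x$ is a non-zero linear form on the fibre $\mathcal E_x$, taken up to a scalar.

\begin{fact} \label{fact:class}
Let $D$ be a divisor on a projective manifold $M$. Up to a universal non-zero constant, its cohomology class $[D] \in H^1(M,\Omega_M) \subset H^2(M,\C)$ is the image of $\sO_M(D)$ under
$$
d\log \colon H^1(M,\sO_M^*) \to H^1(M,\Omega_M),
$$
cf.\ \cite{Ati57}, \cite[V, Ex.~1.8]{Har77}. This map commutes with restriction to open subsets. If an open set $U \subset M$ is disjoint from $D$, then $\sO_M(D)|_U$ is trivial, so $[D]|_U=0$ in $H^1(U,\Omega_U)$.
\end{fact}

\begin{fact} \label{fact:section}
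Let $U \subset M$ be an open set such that $\omega|_U=0$ in $H^1(U,\Omega_U)$. Then $\pi \colon Z_M^\omega \to M$ has a holomorphic section over $U$.

Indeed \eqref{eqn:extension} splits over $U$, so there is a morphism $r \colon V^\omega|_U \to \sO_U$ which is the identity on the subbundle $\sO_U$. Since $\PP(T_M)$ consists of the linear forms that vanish on this subbundle, the section $x \mapsto [r_x]$ of $\PP(V^\omega)$ takes its values in $Z_M^\omega$.
\end{fact}

\section{Geometry of the ruled surface}

\begin{setup} \label{setup:ruled}
Let $M=\PP(\sO_E \oplus L)$ be as in Theorem \ref{thm:not-Stein}, and set $d:=-\deg L>0$. We write the points of $M$ over $x \in E$ as $[a:b]$ with $a \in \C$ and $b \in L_x^*$, and set
$$
C_- := \{a=0\}, \qquad C_+ := \{b=0\}, \qquad U := M \setminus (C_- \cup C_+).
$$
The ratios $a/b$ and $b/a$ define isomorphisms
$$
M \setminus C_+ \simeq \Tot(L), \qquad M \setminus C_- \simeq \Tot(L^*)
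$$
which send $C_-$ and $C_+$, respectively, onto the zero sections. Thus we have
\begin{equation} \label{eqn:intersection}
C_-^2=-d, \qquad C_+^2=d, \qquad C_- \cdot C_+=0.
\end{equation}
From now on we identify $M \setminus C_+ = U \cup C_-$ with $\Tot(L)$.
\end{setup}

\begin{lemma} \label{lemma:vanishing}
In Setup \ref{setup:ruled}, every $\omega \in H^1(M,\Omega_M)$ restricts to zero in $H^1(U,\Omega_U)$.
\end{lemma}

\begin{proof}
Since $M$ is a $\PP^1$-bundle over a curve, we have $h^1(M,\Omega_M) \leq b_2(M)=2$. By \eqref{eqn:intersection} the classes $[C_-]$ and $[C_+]$ are linearly independent, so they form a basis of $H^1(M,\Omega_M)$. Both vanish on $U$ by Fact \ref{fact:class}.
\end{proof}

The next lemma is standard; we include the proof to keep the argument self-contained.

\begin{lemma} \label{lemma:extension}
In Setup \ref{setup:ruled}, every holomorphic function $h$ on $U$ extends holomorphically to $U \cup C_-$.
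\end{lemma}

\begin{proof}
Given a local holomorphic frame $e$ of $L$, expand $h$ along the fibres:
$$
h\bigl(t\,e(x)\bigr) = \sum_{n \in \Z} h_n(x)\, t^n, \qquad t \in \C^*,
$$
with holomorphic coefficients $h_n$. Replacing $e$ by another frame $ge$ replaces $h_n$ by $g^n h_n$, so the local sections $h_n\, e^{\otimes (-n)}$ glue to a global section of $L^{\otimes (-n)}$. For $n<0$ this line bundle has degree $nd<0$, hence $h_n=0$. Thus the expansion is a power series in $t$, and it defines the extension.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:not-Stein}]
We work in Setup \ref{setup:ruled} and write $Z:=Z_M^\omega$. By Lemma \ref{lemma:vanishing} and Fact \ref{fact:section} there is a holomorphic map $s \colon U \to Z$ such that $\pi \circ s = \mathrm{id}_U$.

Assume that $Z$ is Stein. Every Stein manifold is biholomorphic to a closed submanifold of some $\C^N$ \cite[Theorem 5.3.9]{Hor90}, so we may suppose that $Z \subset \C^N$ is closed. Applying Lemma \ref{lemma:extension} to the coordinates of $s$, we extend it to a holomorphic map
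$$
\bar s \colon U \cup C_- \to \C^N.
$$
Since $U$ is dense and $Z$ is closed, $\bar s$ takes its values in $Z$, and $\pi \circ \bar s = \mathrm{id}$ by continuity. In particular $\bar s$ is injective. Yet a holomorphic map to $\C^N$ is constant on the compact connected curve $C_-$, a contradiction.
\end{proof}

\begin{remark}
The embedding theorem is only a convenience: one can also extend $s$ using the holomorphic convexity in the definition of a Stein manifold. Choose a hermitian metric on $L$, and let $\Sigma \subset U$ be the unit circle bundle. If $Z$ is holomorphically convex, the holomorphic hull $K$ of the compact set $s(\Sigma)$ is compact. For every holomorphic function $\varphi$ on $Z$, the function $\varphi \circ s$ extends to $\Tot(L)$ by Lemma \ref{lemma:extension}, so the maximum principle on the fibres of $L$ gives
$$
|\varphi(s(v))| \leq \max_{s(\Sigma)} |\varphi| \qquad \text{for } 0<\|v\| \leq 1.
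$$
Hence $s(v) \in K$ for all these $v$. In a local trivialisation of the affine bundle $\pi$, the section $s$ is therefore bounded near any given point of $C_-$. By Riemann's extension theorem it extends to a section $\bar s$ over $U \cup C_-$. Holomorphic functions on $Z$ do not separate the points of the compact curve $\bar s(C_-)$, so $Z$ is not Stein.
\end{remark}

\end{document}
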